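# Short proofs for the Gaussian multiple-access channel with imperfect feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Wigger proved three facts about the two-user Gaussian multiple-access channel. Feedback enlarges the capacity region however noisy it is, even if only one user receives it. The Cover–Leung region is not optimal for perfect one-sided feedback. The capacity region tends to the perfect-feedback region as the feedback noise vanishes. We give short proofs of all three at full strength. The first two follow from a single two-symbol scheme by first-order comparisons. The third follows from continuity of translation in $L^1$ and needs no capacity formula. We also show, with one chain-rule identity, that explicit linear regions attain the perfect-feedback limit.

## 1. Introduction

### The channel

Fix $P_1,P_2,N>0$. The channel output and the feedback signals are

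$$Y_t=X_{1t}+X_{2t}+Z_t,\qquad V_{\nu t}=Y_t+W_{\nu t}\quad(\nu=1,2).$$

The $Z_t$ are i.i.d. $\mathcal N(0,N)$. The pairs $(W_{1t},W_{2t})$ are i.i.d. $\mathcal N(0,K)$, where $K$ is any positive semidefinite matrix. The two uniform messages, $Z$ and $W$ are independent.

User $\nu$ chooses $X_{\nu t}$ from its message and its past feedback $V_{\nu,<t}$. A code of length $n$ must satisfy $\mathbb E\|X_\nu\|^2\le nP_\nu$. The receiver sees only $Y$.

Let $\mathcal C(K)$ be the capacity region. Let $\mathcal C'(\sigma^2)$ be the capacity region when only user 2 has feedback, with noise variance $\sigma^2$. Clearly $\mathcal C'(K_{22})\subseteq\mathcal C(K)$.

Logarithms are natural. Put

$$S=P_1+P_2+N,\qquad T=P_1+N,\qquad \gamma(x)=\tfrac12\log(1+x/N),$$

$$\Pi(a_1,a_2,a_{12})=\{(R_1,R_2)\ge0:\ R_1\le a_1,\ R_2\le a_2,\ R_1+R_2\le a_{12}\}.$$

For a family of regions $\mathcal F(K)$, define its limit under vanishing feedback noise by

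$$\underline{\mathcal F}=\operatorname{cl}\bigcup_{\delta>0}\ \bigcap_{\operatorname{tr}K\le\delta}\mathcal F(K).$$

### Classical results

Without feedback, the sum capacity is $\frac12\log(S/N)$. Ozarow [2] showed that $\mathcal C(0)$ is the union over $\rho\in[0,1]$ of

$$\mathcal O_\rho=\Pi\Big(\gamma\big(P_1(1-\rho^2)\big),\ \gamma\big(P_2(1-\rho^2)\big),\ \gamma\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big)\Big).$$

The Gaussian Cover–Leung region $\mathcal R_{\rm CL}$ [3], in the form used in [1], is the union over $\rho_1,\rho_2\in[0,1]$ of

$$\Pi\Big(\gamma\big(P_1(1-\rho_1^2)\big),\ \gamma\big(P_2(1-\rho_2^2)\big),\ \gamma\big(P_1+P_2+2\rho_1\rho_2\sqrt{P_1P_2}\big)\Big).\tag{1}$$

It is contained in $\mathcal C'(0)$ [4, 5]. Van der Meulen asked whether the two are equal.

### The theorem

Section 2 defines explicit regions $\mathcal L(K)$ and $\mathcal L'(\sigma^2)$, obtained from linear use of two-sided and one-sided feedback.

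**Theorem.** For all $P_1,P_2,N>0$:

1. *(Achievability.)* $\mathcal L(K)\subseteq\mathcal C(K)$ and $\mathcal L'(\sigma^2)\subseteq\mathcal C'(\sigma^2)$.
2. *(Feedback always helps.)* For every finite $\sigma^2$, the region $\mathcal L'(\sigma^2)$ contains a pair with $R_1+R_2>\frac12\log(S/N)$. Hence so do $\mathcal C'(\sigma^2)$ and every $\mathcal C(K)$.
3. *(Cover–Leung is not optimal.)* If $P_2T>2P_1S$, then $\mathcal L'(0)$, and hence $\mathcal C'(0)$, contains a pair outside $\mathcal R_{\rm CL}$.
4. *(Continuity of capacity.)* $\underline{\mathcal C}=\mathcal C(0)$.
5. *(Linear strategies attain the limit.)* $\underline{\mathcal L}=\mathcal C(0)$.

These are the main results of Lapidoth and Wigger [1]. Part 1 contains their Theorems IV.3 and V.3. Part 2 gives Theorems IV.7 and V.6, Part 3 gives Theorem V.9, and Part 4 is Theorem IV.17. Part 5 is the counterpart of their Proposition IV.16 for our regions.

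### What is new

The proofs in [1] are the simplest earlier ones I know. Related later work treats linear schemes with perfect feedback [6] and noisy feedback on broadcast channels [7, 8].

| Part | Proof in [1] | Proof here |
|---|---|---|
| 2 | Exact evaluation of a tuned scheme for equal powers, then rate splitting and time sharing for unequal powers | A first-order gain beats a second-order loss, for all powers at once |
| 3 | A lemma on the boundary of $\mathcal R_{\rm CL}$ and numerical estimates for one channel | The scheme of Part 2 and a comparison of two slopes |
| 4 | Deduced from convergence of their regions and Ozarow's theorem | Fano's inequality and continuity of translation |
| 5 | Matrix monotonicity, continuity in the powers, estimation recursions, a fixed point, and genie-aided rate splitting | One chain-rule identity and one scheme for every corner point |

Part 3 is also stronger than what is proved in [1]. It gives an explicit open set of channels, which contains their example $(P_1,P_2,N)=(1,5,5)$ because $30>22$.

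Several ideas are borrowed. Placing an outer code around a short feedback scheme is from [1, 9], and [1] also uses two-symbol schemes. The form of our linear strategies is that of Cover and Pombra [10]. Ahmad, Chance and Love [7] proved robustness to small feedback noise for linear broadcast codes; Section 4 handles arbitrary codes.

In Section 5, sending estimation errors goes back to [11, 2], and using the first symbol to set the correlation goes back to [12]. The fresh Gaussian symbols there replace Ozarow's superimposed codeword. Identity (8) is the dependence balance of Hekstra and Willems [13], used for converses in [13, 14].

### Results used without proof

We use the random-coding theorem for multiple-access channels *without* feedback, due to Ahlswede and Liao. See [15, Ch. 4], and [16] for general alphabets.

**Random-coding theorem.** Take a memoryless multiple-access channel with independent inputs $U_1,U_2$ and output $Y$, all in Euclidean spaces. Suppose that

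$$I_1=I(U_1;Y\mid U_2),\qquad I_2=I(U_2;Y\mid U_1),\qquad I_{12}=I(U_1,U_2;Y)\tag{2}$$

are finite. Let $r\in\Pi(I_1,I_2,I_{12})$ and $0<\theta<1$. For each user $\nu$, draw $\lceil e^{k\theta r_\nu}\rceil$ codewords of length $k$, with all letters independent and distributed as $U_\nu$. Then the error probability of optimal decoding, averaged over the codebooks, tends to zero as $k\to\infty$.

Part 5 alone also uses Ozarow's converse, $\mathcal C(0)\subseteq\bigcup_\rho\mathcal O_\rho$. No result of [1] is used.

## 2. Outer coding: proof of Part 1

A *strategy* of length $n$ consists of independent random vectors $U_1,U_2$, independent of the noises, and measurable rules $X_{\nu t}=f_{\nu t}(U_\nu,V_{\nu,<t})$. Let $Y$ be its vector of $n$ outputs. We require that the informations (2) and the energies $e_\nu=\mathbb E\|X_\nu\|^2$ be finite.

The *pentagon* of the strategy is

$$\tau^{-1}\,\Pi(I_1,I_2,I_{12}),\qquad\text{where }\ \tau=\max\{n,\ e_1/P_1,\ e_2/P_2\}.$$

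Thus a strategy may exceed the power limits and pay with idle time. Independence gives $I_{12}-I_1=I(U_2;Y)\le I_2$. So the pentagon contains the *corner*

$$\tau^{-1}\big(I_1,\ I(U_2;Y)\big),\tag{3}$$

whose sum rate is $I_{12}/\tau$.

Call a code of length $m$ *capped* if $\|X_\nu\|^2\le mP_\nu$ for every message and every feedback sequence.

**Lemma.** Every point of the pentagon of a strategy is achievable, even by capped codes.

*Proof.* Let $R$ be such a point and let $0<\theta<1$. Given a large length $m$, run the strategy $k=\lfloor\theta m/\tau\rfloor$ times, starting afresh each time, and then send zeros. The $k$ runs are $k$ uses of a memoryless channel $(U_1,U_2)\mapsto Y$. Use random codebooks on this channel with $r=\tau R$. The rates tend to $\theta^2R$, and the average error probability tends to zero.

Over the random codebooks, the energies that user $\nu$ spends in the $k$ runs are i.i.d. with mean $e_\nu$. Since $ke_\nu\le\theta mP_\nu$, the law of large numbers shows that their sum exceeds $mP_\nu$ with probability $o(1)$.

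Make each user fall silent as soon as its next symbol would exceed this budget. The code is now capped, and its average error probability has grown by $o(1)$. Fix codebooks no worse than the average, and let $\theta\uparrow1$. ∎

A strategy is *linear* if $U_1,U_2$ are centered Gaussian vectors and

$$X_\nu=A_\nu U_\nu+B_\nu V_\nu$$

for matrices $A_\nu$ and strictly lower triangular matrices $B_\nu$. Let $\mathcal L(K)$ be the closed convex hull of the pentagons of all linear strategies. Define $\mathcal L'(\sigma^2)$ in the same way with $B_1=0$. When $B_1=0$, user 1 needs no feedback in the proof above. So the Lemma proves Part 1. ∎

These regions are explicit. The matrix $M=\mathrm{Id}-B_1-B_2$ is invertible, and

$$MY=A_1U_1+A_2U_2+(Z+B_1W_1+B_2W_2).$$

Put $Q_\nu=\operatorname{Cov}(A_\nu U_\nu)$ and $Q_{12}=Q_1+Q_2$. Then for each index $j\in\{1,2,12\}$,

$$I_j=\frac12\log\frac{\det(Q_j+\Sigma)}{\det\Sigma},\qquad \Sigma=N\,\mathrm{Id}+\sum_{\mu,\nu}K_{\mu\nu}B_\mu B_\nu^{\mathsf T}.\tag{4}$$

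*Relation to the regions of [1].* Their Theorems IV.3 and V.3 take $U_\nu$ scalar. Their trace constraints say $e_\nu\le nP_\nu$, and their rate bounds are the informations (2), divided by $n$, with $Y$ replaced by a linear image of $Y$. By data processing, their regions lie inside ours.

If the receiver knows the feedback noise, apply the Lemma with output $(Y,W_1,W_2)$. This replaces $\Sigma$ by $N\,\mathrm{Id}$ and gives their Theorem VI.3 as well. We do not need, or rederive, their rate-splitting regions.

## 3. Two symbols: proof of Parts 2 and 3

User 1 sends two correlated symbols. User 2 overhears the first and forwards it, so that it adds coherently to the second.

Choose $b>0$ and $0<c<P_1$. Put $\beta=(c+bT)/P_2$, and assume

$$b^2(T+\sigma^2)+\beta^2P_2\le P_2.\tag{5}$$

User 1 sends a centered Gaussian pair $U_1=(X_{1,1},X_{1,2})$ with variances $P_1$ and covariance $c$. User 2 sends $X_{2,1}\sim\mathcal N(0,P_2)$ and then

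$$X_{2,2}=b\,(V_{2,1}-X_{2,1})-\beta X_{2,1}+G.$$

Here $G$ is a fresh centered Gaussian, and $U_2=(X_{2,1},G)$. Since

$$V_{2,1}-X_{2,1}=X_{1,1}+Z_1+W_{2,1},$$

the three terms of $X_{2,2}$ are independent. By (5), we can choose the variance of $G$ so that $\operatorname{Var}X_{2,2}=P_2$. This is a linear strategy with $B_1=0$ and $\tau=2$.

The outputs satisfy

$$\operatorname{Var}Y_1=S,\qquad \operatorname{Var}Y_2=S+2bc,\qquad \operatorname{Cov}(Y_1,Y_2)=c+bT-\beta P_2=0.$$

Given $U_1$ and $U_2$, the random part of $Y$ is $(Z_1,\ bZ_1+bW_{2,1}+Z_2)$. Its covariance matrix has determinant $N(N+b^2\sigma^2)$. So the corner (3) satisfies

$$R_1+R_2=\frac14\log\frac{S\,(S+2bc)}{N\,(N+b^2\sigma^2)}.\tag{6}$$

The gain is linear in $b$, while the loss from feedback noise is quadratic.

**Proof of Part 2.** Fix $0<c<\min(P_1,P_2)$. As $b\downarrow0$, the left side of (5) tends to $c^2/P_2<P_2$. So for small $b>0$, both (5) and $2bc/S>b^2\sigma^2/N$ hold. Then (6) exceeds $\frac12\log(S/N)$. ∎

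**Proof of Part 3.** Let $\sigma=0$. The hypothesis $P_2T>2P_1S$ lets us fix $b>0$ with

$$\frac{2P_1P_2}{T^2}<b^2<\frac{P_2^2}{ST}.$$

As $c\downarrow0$, the left side of (5) tends to $b^2ST/P_2<P_2$. So (5) holds for all small $c>0$.

Given $U_2$, observing $Y$ is equivalent to observing $(X_{1,1}+Z_1,\ X_{1,2}+Z_2)$. Together with (6), this shows that the corner satisfies

$$Ne^{2R_1}=\sqrt{T^2-c^2},\qquad Ne^{2(R_1+R_2)}=\sqrt{S(S+2bc)}.$$

The first two constraints in (1) say $\rho_\nu^2P_\nu\le P_\nu+N-Ne^{2R_\nu}$. Substituting them into the third shows that every point of $\mathcal R_{\rm CL}$ obeys

$$Ne^{2(R_1+R_2)}-S\ \le\ 2\sqrt{\big(P_1+N-Ne^{2R_1}\big)\big(P_2+N-Ne^{2R_2}\big)}.\tag{7}$$

Evaluate (7) at our corner as $c\downarrow0$. The left side is $bc+O(c^2)$. The first factor under the root is $c^2/(2T)+O(c^4)$. The second tends to $P_2+N-NS/T=P_1P_2/T$. Hence the right side is

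$$\big(\sqrt{2P_1P_2}/T+o(1)\big)\,c.$$

Since $b>\sqrt{2P_1P_2}/T$, inequality (7) fails for small $c$. ∎

## 4. Continuity: proof of Part 4

Taking $K=0$ in the intersection gives $\underline{\mathcal C}\subseteq\mathcal C(0)$. For the reverse inclusion, we run one fixed perfect-feedback code on the noisy channel and let the outer code correct its errors.

Suppose a code has length $n$, rates $r_1,r_2$, and error probability at most $\varepsilon$ under feedback noise $K$. View it as a strategy whose $U_\nu$ are the messages, so that $\tau=n$. Fano's inequality gives $I(U_\nu;Y)\ge(1-\varepsilon)nr_\nu-1$. Also $I_1\ge I(U_1;Y)$. By (3) and the Lemma:

> $(*)$ The rates $\max\{0,\ (1-\varepsilon)r_\nu-1/n\}$, $\nu=1,2$, are achievable under noise $K$ by capped codes.

Let $R\in\mathcal C(0)$ and $0<\varepsilon<1$. Applying $(*)$ with $K=0$ to codes that approach $R$ shows that capped codes also approach $R$. So we can fix a capped code with length $n\ge1/\varepsilon$, rates $r_\nu\ge R_\nu-\varepsilon$, and error probability below $\varepsilon$ under perfect feedback. Being capped, it meets the power constraints for every $K$.

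We claim that its error probability is continuous at $K=0$. Fix the two messages, and let $f_\nu:\mathbb R^n\to\mathbb R^n$ be the causal map from user $\nu$'s feedback to its inputs. Given the feedback noise $W=w=(w_1,w_2)$, the output has density

$$p_w(y)=\varphi\big(y-f_1(y+w_1)-f_2(y+w_2)\big),$$

where $\varphi$ is the density of $(Z_1,\dots,Z_n)$. This follows by multiplying the conditional densities of $Y_t$ given $Y_{<t}$.

The maps $f_\nu$ are measurable, and bounded because the code is capped. Translation is continuous in $L^1_{\rm loc}$, and $\varphi$ is Lipschitz. Hence $p_w\to p_0$ in $L^1$ on every ball as $w\to0$. Since these are probability densities, the convergence holds in $L^1(\mathbb R^n)$.

So the conditional error probability is bounded and continuous at $w=0$. As $\operatorname{tr}K\to0$, we have $\mathbb E\|W\|^2=n\operatorname{tr}K\to0$. Averaging over $W$ and the finitely many messages proves the claim.

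Our code therefore has error probability below $\varepsilon$ whenever $\operatorname{tr}K$ is small enough. The rate pair given by $(*)$ does not depend on $K$, so it lies in $\underline{\mathcal C}$. Letting $\varepsilon\downarrow0$ gives $R\in\underline{\mathcal C}$. ∎

This completes the proof of every statement about capacity regions.

## 5. Linear strategies suffice: proof of Part 5

**Reduction to perfect feedback.** Fix a linear strategy. Its informations (4) are continuous in $K$, and its energies are affine in $K$. So if $R$ lies in its pentagon at $K=0$ and $0<\theta<1$, then $\theta R$ lies in its pentagon for all small $K$. Since $\underline{\mathcal L}$ is closed and convex, it follows that $\underline{\mathcal L}=\mathcal L(0)$.

By Part 1 and Ozarow's converse, it remains to show that $\mathcal O_\rho\subseteq\mathcal L(0)$ for every $\rho$.

**Reduction to one corner.** Call $(X_1,X_2)$ a *$\rho$-pair* if it is centered Gaussian with variances $P_1,P_2$ and correlation $\rho$. For one channel use with such inputs, the three bounds defining $\mathcal O_\rho$ are

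$$i_1=I(X_1;Y\mid X_2),\qquad i_2=I(X_2;Y\mid X_1),\qquad i_{12}=I(X_1,X_2;Y).$$

The function $\Delta(\rho)=i_1+i_2-i_{12}$ is continuous and strictly decreasing, with $\Delta(0)>0>\Delta(1)$. At its zero $\rho^*$, the region $\mathcal O_{\rho^*}$ is the rectangle $[0,i_1]\times[0,i_2]$. This rectangle contains $\mathcal O_\rho$ for all $\rho>\rho^*$. So we may assume $\Delta(\rho)\ge0$, and in particular $\rho<1$.

The set $\mathcal L(0)$ is convex and closed under lowering either rate. It therefore suffices to reach the two corners $(i_1,\ i_{12}-i_1)$ and $(i_{12}-i_2,\ i_2)$. By exchanging the users, we need only reach the first.

**A channel use does not weaken the correlation.** Expanding $I(X_1;X_2,Y)$ in two ways gives

$$I(X_1;X_2\mid Y)-I(X_1;X_2)=I(X_1;Y\mid X_2)-I(X_1;Y)=\Delta(\rho)\ge0.\tag{8}$$

Two jointly Gaussian variables with correlation $r$ have mutual information $-\frac12\log(1-r^2)$. So (8) says that the correlation $r$ of the residuals $X_\nu-\mathbb E[X_\nu\mid Y]$ satisfies $|r|\ge\rho$. User 1 can therefore restore correlation exactly $\rho$ by mixing in fresh data.

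**The strategy.** Use times $0,1,\dots,n$. At time $0$, the users send independent $\mathcal N(0,L)$ symbols. Their residuals given $Y_0$ have correlation $-L/(L+N)$. Fix $L>0$ with $L/(L+N)\ge\rho$.

After time $t$, let $E_\nu$ be the residual $X_{\nu t}-\mathbb E[X_{\nu t}\mid Y_t]$, scaled to unit variance. User $\nu$ can compute it linearly from its own input and the feedback. The correlation $r$ of $E_1,E_2$ satisfies $|r|\ge\rho$, by the choice of $L$ when $t=0$ and inductively by (8) afterwards. Choose $\lambda\in[-1,1]$ with $\lambda r=\rho$, and send

$$X_{1,t+1}=\sqrt{P_1}\,\big(\lambda E_1+\sqrt{1-\lambda^2}\,G_{t+1}\big),\qquad X_{2,t+1}=\sqrt{P_2}\,E_2,$$

where $G_{t+1}$ is a fresh standard Gaussian. These inputs form a $\rho$-pair, which continues the induction.

This is a linear strategy with $U_1=(X_{1,0},G_1,\dots,G_n)$, $U_2=X_{2,0}$ and $\tau=n+O(1)$. For $t\ge1$ it has two properties.

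- **(a)** The pair $(X_{1t},X_{2t})$ is independent of $Y_{<t}$. Indeed, the residuals at time $t-1$ are uncorrelated with $Y_{t-1}$ by construction, and with earlier outputs by induction. All the variables are jointly Gaussian.
- **(b)** The input $X_{2t}$ is a nonzero multiple of $U_2$ plus a linear function of $Y_{<t}$. This is immediate by induction.

By (b), given $Y_{<t}$ we may replace $U_2$ by $X_{2t}$. By (a), we may then drop the conditioning on $Y_{<t}$. Thus for $1\le t\le n$,

$$I(U_1;Y_t\mid U_2,Y_{<t})=h(Y_t\mid X_{2t})-h(Z_t)=i_1,$$

$$I(U_2;Y_t\mid Y_{<t})=I(X_{2t};Y_t)=i_{12}-i_1.$$

Summing over $t$, the corner (3) is at least $\frac n\tau\,(i_1,\ i_{12}-i_1)$ in each coordinate. Letting $n\to\infty$ gives $(i_1,\ i_{12}-i_1)\in\mathcal L(0)$. ∎
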